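\documentclass{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
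\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}\mathrm{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\allowdisplaybreaks

\title{\textbf{Coarse symmetries of one-loop deformed q-map spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-loop deformed q-map space is known to carry an isometric action of a semidirect product of an affine group with a Heisenberg group. For complete spaces we determine all symmetries, including those defined only at large scale. Every quasi-isometry lies at bounded distance from a unique isometry, and the resulting group is an extension of an explicit linear group by the Heisenberg group. The result holds for the one-loop deformed c-map space of any complete simply connected projective special K\"ahler manifold of positive dimension, whether or not the Heisenberg center is made periodic. In particular, the quasi-isometry type of a deformed q-map space determines the cubic hypersurface from which it is built.
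\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian manifold of dimension $4n\geq8$ is quaternionic K\"ahler if its holonomy lies in $\mathrm{Sp}(n)\mathrm{Sp}(1)$. Many complete examples of negative scalar curvature come from the \emph{supergravity c-map} \cite{FS90}, whose input is a projective special K\"ahler manifold $\bar M$ of complex dimension $n-1$. The c-map metric belongs to a family $g^c$, $c\geq0$, of quaternionic K\"ahler metrics on a manifold $\bar N$, called its \emph{one-loop deformation} \cite{RSV06,ACDM15}. When $\bar M$ is the tube domain determined by a projective special real manifold $\calH\subset\R^{n-1}$, one speaks of a \emph{q-map space} \cite{dWVP92}. Such a space is complete whenever $\calH$ is \cite{CHM12,CDS17}.\medskip

Automorphisms of $\bar M$ give rise to isometries of $\bar N$, see \cite{CDJL21} for $c=0$ and \cite{CST21,CRT21,MS22} for $c>0$. Cort\'es, Gil-Garc\'ia and Thung \cite{CGT24} proved that the group
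$$\mathrm{Aff}_\calH(\R^{n-1})\ltimes(\Heis_{2n+1}/\mathcal F),\qquad \mathrm{Aff}_\calH(\R^{n-1})=(\R_{>0}\times\mathrm{Aut}(\calH))\ltimes\R^{n-1},$$
acts effectively and isometrically on every deformed q-map space. Here $\mathcal F$ is a cyclic central subgroup, which is absent on the universal covering. In the opposite direction, the deformed metrics are never locally homogeneous \cite{CGS23}, and the isometry group of their four-dimensional analogue was computed in \cite{CST21}.\medskip

We show here that for $c>0$ all symmetries come from special geometry, even if one only asks them to preserve large distances up to a bounded factor. Let $\bar M$ be complete and simply connected, and let $M\subset\C^{2n}$ be its Lagrangian cone. Theorem~\ref{thm:main} states that \emph{every quasi-isometry between two deformed c-map spaces of this kind is at bounded distance from a unique isometry}. It also gives an exact sequence
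$$1\longrightarrow\Heis_{2n+1}/\mathcal F\longrightarrow\QI(\bar N,g^c)=\Isom(\bar N,g^c)\longrightarrow G(M)\longrightarrow1,$$
where $\mathcal F$ may be trivial. The group $G(M)$ consists of the real symplectic maps that preserve $M$ and the real antisymplectic maps that send $M$ to its complex conjugate. The group of \cite{CGT24} is the preimage of $\mathrm{Aff}_\calH(\R^{n-1})\subset G(M)$. For q-map spaces we deduce that $\calH$ is a quasi-isometry invariant, see Corollary~\ref{cor:qmap}.\medskip

The models for this statement are Pansu's rigidity theorem for quaternionic hyperbolic space $\HH^n$ \cite{Pan89} and the theorem of Kleiner and Leeb for symmetric spaces of higher rank \cite{KL97}. The spaces considered here are not Gromov hyperbolic and admit no cocompact group of isometries. We do not settle the undeformed case $c=0$.\medskip

The proof divides $\bar N$ into two halves. One is asymptotic to $\HH^n$ and has a quaternionic contact manifold $X$ as its boundary. The other is bi-Lipschitz to a half of the undeformed space. After establishing uniform estimates in Section~\ref{sec:geometry}, we determine the bi-Lipschitz maps of $X$ in Proposition~\ref{prop:bilip}. The second half contains flat quadrants, so stability of quasi-geodesics is not available there. We control it in Proposition~\ref{prop:interior} by constructing $L^q$-cohomology classes concentrated near any given point. Section~\ref{sec:coarse} shows that quasi-isometries respect the two halves and combines these results.\medskip

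\textbf{Notation:} We put $m=n-1\geq1$ and sum over repeated indices $a,b,c,d\in\{1,\dots,m\}$ and $I\in\{0,\dots,m\}$. A map $\Phi$ is a \emph{quasi-isometry} if, for some $L$, its image is $L$-dense and $L^{-1}d(x,y)-L\leq d(\Phi x,\Phi y)\leq Ld(x,y)+L$. The group of self-quasi-isometries modulo bounded distance is denoted by $\QI$. Constants $C$ may change from line to line and depend on the spaces and on $L$. Except in estimates described as local, they do not depend on base points.

\section{Geometry of complete c-map spaces}\label{sec:geometry}

In this section we recall the deformed c-map in terms of moving frames and derive the consequences of completeness that are needed later.

\subsection{Special K\"ahler manifolds}

Throughout, $(\bar M,\bar g)$ is a complete, connected and simply connected projective special K\"ahler (PSK) manifold of complex dimension $m$. We use the extrinsic description of \cite{ACD02}. There are a real symplectic vector space $(\V,\Omega)$ of dimension $2n$, a $\C^*$-bundle $M\to\bar M$ and an equivariant holomorphic Lagrangian immersion $M\to\V_\C$. The Hermitian form $i\Omega(v,\bar w)$ has signature $(m,1)$ on the tangent spaces of $M$ and is negative on the position vector. Any local holomorphic section $V$ of $M$ gives a K\"ahler potential $K=-\log(-i\Omega(V,\bar V))$.

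Choose local unitary frames $e_0,\dots,e_m$ of these tangent spaces, with $e_0$ proportional to $V$. Thus $\Omega(e_0,\bar e_0)=i$ and $\Omega(e_a,\bar e_b)=-i\delta_{ab}$. The structure equations of special geometry are
\begin{equation}\label{eq:frame}
\d e_0=iAe_0+\theta^ae_a,\qquad \d e_a=\bar\theta^ae_0+\omega_a^be_b+\calS_{abc}\theta^b\bar e_c,
\end{equation}
where $A$ is real, $(\omega_a^b)$ is skew-Hermitian and $\calS$ is symmetric. Moreover,
\begin{equation}\label{eq:ricci}
\bar g=|\theta|^2:=\sum_a|\theta^a|^2,\qquad \d A=-i\theta^a\wedge\bar\theta^a,\qquad \mathrm{Ric}_{a\bar b}=-n\delta_{ab}+\calS_{acd}\bar\calS_{bcd}.
\end{equation}
For $\gamma\in\V$ we set $Z_\gamma=\Omega(e_0,\gamma)$ and $Z_{\gamma,a}=\Omega(e_a,\gamma)$. The \emph{Hodge norm} at $z\in\bar M$ is given by $|\gamma|_z^2=|Z_\gamma|^2+\sum_a|Z_{\gamma,a}|^2$. The symplectic volume of its unit ball does not depend on $z$. We write $\d z$ for the Riemannian measure of $\bar M$.

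\begin{lemma}\label{lem:charts}
The tensor $\calS$ is bounded. Every $z_0\in\bar M$ is the center of a holomorphic chart of fixed size in which $\bar g$ is uniformly equivalent to the Euclidean metric. On this chart there is a holomorphic section $V$ with $V(z_0)=e_0(z_0)$ whose derivatives of each order are uniformly bounded in the norm $|\cdot|_{z_0}$.
\end{lemma}

\begin{proof}
The first claim is a familiar Schwarz lemma, compare \cite{Lu01}. The tensor $\calS$ is a holomorphic cubic form with values in a line bundle whose curvature is a constant multiple of the K\"ahler form. Bochner's formula and \eqref{eq:ricci} give $\tr\Hess|\calS|^2\geq C^{-1}|\calS|^4-C|\calS|^2$. Since $\bar M$ is complete and its Ricci curvature is bounded below, $|\calS|$ is bounded by the maximum principle of \cite{CY75}.

Along unit speed curves, and in parallel frames, \eqref{eq:frame} is now a linear differential equation with bounded coefficients. Let $X^I$ be the coefficient of $e_I(z_0)$ in the expansion of $e_0$ in the basis $e_I(z_0),\bar e_I(z_0)$. On a ball of small fixed radius $s$, the section $V=e_0/X^0$ is bounded and the differential of the holomorphic map $(X^a/X^0)$ is within $O(s)$ of a unitary map. By completeness radial segments lift, so this map has a local inverse on the ball of radius $s/2$. Cauchy's estimates finish the proof.
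\end{proof}

The Hessian computation in the next lemma is that of the attractor mechanism \cite{FGK97}.

\begin{lemma}\label{lem:attractor}
Let $z_0\in\bar M$ and $\gamma_0=e_0(z_0)+\bar e_0(z_0)$. Then $Z_{\gamma_0}$ has no zeros, and $u=\log|Z_{\gamma_0}|^2\geq0$ is the K\"ahler potential of the global holomorphic section $e_0/Z_{\gamma_0}$. Every flow line of $-\nabla u$ converges to $z_0$, and
$$u\geq C^{-1}d(z_0,\cdot)-C,\qquad |\gamma_0|_z\leq C|Z_{\gamma_0}(z)|,\qquad |\d u|+|\Hess u|\leq C.$$
\end{lemma}

\begin{proof}
We omit the subscript $\gamma_0$. Where $Z\neq0$, equation \eqref{eq:frame} gives $\partial u=u_a\theta^a$ with $u_a=Z_a/Z$, and
\begin{equation}\label{eq:hess}
\Hess u=2\bar g+2\Re\big((\calS_{abc}\bar Z_c/Z-u_au_b)\theta^a\theta^b\big).
\end{equation}
Hence there is a uniform $\delta>0$ such that $\Hess u\geq\bar g$ wherever $|\d u|\leq\delta$. Once a flow line of $-\nabla u$ reaches this set, $|\d u|$ decays exponentially along it. Its remaining length is at most $\delta$, and it converges to a nondegenerate local minimum.

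The point $z_0$ is such a minimum, with $u(z_0)=0$. Let $\calB$ be its open basin of attraction. The closure of $\calB$ is invariant under the flow, and $u\geq0$ on it. A flow line in the closure therefore satisfies $\int|\d u|^2<\infty$. It exists for all positive times and reaches $\{|\d u|\leq\delta\}$. The basin of its limit is open and meets $\calB$, so the limit is $z_0$. Thus $\calB$ is closed and $\calB=\bar M$. Estimating the length of flow lines gives $d(z_0,\cdot)\leq u/\delta+\delta$.

In the chart of Lemma~\ref{lem:charts} centered at $z$, the holomorphic function $\Omega(V,\gamma_0)/|\gamma_0|_z$ is uniformly bounded and has no zeros. Its $1$-jet at the center has size comparable to $1$. By the theorems of Montel and Hurwitz, its value there is bounded away from zero. This bounds $|\gamma_0|_z/|Z|$, hence $|\d u|$, and then $\Hess u$ by \eqref{eq:hess}.
\end{proof}

In particular $\bar M$ is contractible and noncompact. Since $u$ is proper and vanishes only at $z_0$, the immersion $M\to\V_\C$ is an embedding, and we regard $M$ as a subset of $\V_\C$. By \eqref{eq:frame}, the logarithm of the Hodge norm of a nonzero vector is uniformly Lipschitz on $\bar M$. So there is a constant $\kappa>0$ with
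\begin{equation}\label{eq:hodge}
C^{-1}e^{-\kappa u(z)}|\cdot|_{z_0}\leq|\cdot|_z\leq Ce^{\kappa u(z)}|\cdot|_{z_0}.
\end{equation}

The next estimate is the source of all integrability statements in Section~\ref{sec:interior}. The change of variables in its proof is the one used to count attractor points in \cite{DD04}.

\begin{lemma}\label{lem:volume}
Let $\Gamma\subset\V$ be the $|\cdot|_{z_0}$-ball about $\gamma_0$ of a sufficiently small fixed radius. Then $|Z_\gamma|\geq C^{-1}e^{d(z_0,\cdot)/C}$ for all $\gamma\in\Gamma$, and
$$\int_\Gamma\int_{\bar M}|Z_\gamma(z)|^{-2n}\,\d z\,\d\gamma\leq C.$$
\end{lemma}

\begin{proof}
Consider the map $M\to\V$ given by $\lambda e_0(z)\mapsto\gamma=2\Re(\lambda e_0(z))$. It is injective, because $z$ is the only critical point of $|Z_\gamma|$. By \eqref{eq:frame} it pulls $\d\gamma$ back to a constant multiple of $|\lambda|^{2m}\d^2\lambda\,\d z$. Let $\calC$ be its open image. By Lemma~\ref{lem:charts}, $\Gamma$ lies in the image of $\{d(z,z_0)<1,\ \frac12<|\lambda|<2\}$. The first claim now follows from Lemma~\ref{lem:attractor}. Put
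$$k(z,z')=\int_0^{2\pi}\big|e^{i\vartheta}\Omega(e_0(z'),e_0(z))+e^{-i\vartheta}\Omega(e_0(z'),\bar e_0(z))\big|^{-2n}\d\vartheta.$$
This depends only on the absolute values of the two symplectic products, so $k(z,z')=k(z',z)$.

The volume of $\{\gamma\in\calC:|Z_\gamma(z')|\leq1\}$ is a constant multiple of $\int k(z,z')\,\d z$. By Lemma~\ref{lem:attractor}, this set lies in a $|\cdot|_{z'}$-ball of radius $C$. By symmetry we obtain $\int k(z,z')\,\d z'\leq C$ for every $z$. Integration over $z\in B(z_0,1)$ proves the second claim.
\end{proof}

\subsection{The deformed c-map}

Fix a global potential $K$ as in Lemma~\ref{lem:attractor}, so that $|\d K|$ is bounded. For $\ell\geq0$ let
$$X_\ell=\bar M\times\V\times\R/\ell\Z,\qquad \bar N_\ell=X_\ell\times\R_{>0},$$
with coordinates $(z,p,\phi,\rho)$. With $\d^c=i(\bar\partial-\partial)$, define
$$\beta=\Omega(e_0,\d p),\qquad\psi_a=\Omega(e_a,\d p),\qquad\eta_0=\d\phi+\Omega(p,\d p),\qquad\eta=\eta_0+c\,\d^cK.$$
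In this coframe the one-loop deformed c-map metric of \cite{RSV06,ACDM15} reads
\begin{equation}\label{eq:metric}
g^c=\frac{\rho+c}{\rho}|\theta|^2+\frac1\rho|\psi|^2+\frac{\rho+2c}{\rho^2}|\beta|^2+\frac{\rho+2c}{\rho+c}\frac{\d\rho^2}{4\rho^2}+\frac{\rho+c}{\rho+2c}\frac{\eta^2}{4\rho^2}.
\end{equation}
A change of the holomorphic section defining $K$ is absorbed by a shift of $\phi$. The manifold studied in \cite{CGT24} has a fixed period $\ell>0$, and its universal covering is $\bar N_0$.

The Heisenberg group acts by $(p,\phi)\mapsto(p+v,\phi+\tau-\Omega(v,p))$ and preserves all the forms above. Its center is generated by $T=\partial_\phi$, whose flow we denote by $T_s$.

For $c>0$, dividing $(\rho,\phi,p)$ by $(c,c,\sqrt c)$ replaces $(c,\ell)$ by $(1,\ell/c)$. \emph{We therefore normalize the deformed metric by $c=1$.} Then \eqref{eq:frame} gives
\begin{equation}\label{eq:structure}
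\d\beta=iA\wedge\beta+\theta^a\wedge\psi_a,\qquad
\d\eta=2i\big(\theta^a\wedge\bar\theta^a+\psi_a\wedge\bar\psi_a-\beta\wedge\bar\beta\big).
\end{equation}

\subsection{Canonical lifts}

Primes refer to a second PSK manifold.

\begin{definition}
An \emph{equivalence} from $M$ to $M'$ is a real linear isomorphism $L:\V\to\V'$ such that either $L^*\Omega'=\Omega$ and $L(M)=M'$, or $L^*\Omega'=-\Omega$ and $L(M)$ is the complex conjugate of $M'$. The group of self-equivalences of $M$ is denoted by $G(M)$.
\end{definition}

An equivalence induces a holomorphic or antiholomorphic isometry $\bar f:\bar M\to\bar M'$, and $K'\circ\bar f-K$ is pluriharmonic. Hence for every $v\in\V'$ there is a function $\sigma$ on $\bar M$, unique up to a constant, such that
\begin{equation}\label{eq:lift}
f(z,p,\phi)=\big(\bar f(z),\,Lp+v,\,\pm\phi-\Omega'(v,Lp)+\sigma(z)\big)
\end{equation}
satisfies $f^*\eta'=\pm\eta$. Here the sign is that in $L^*\Omega'=\pm\Omega$. We call $f:X_\ell\to X'_\ell$, and also $f\times\Id:\bar N_\ell\to\bar N'_\ell$, a \emph{canonical lift}. The latter map preserves each term of \eqref{eq:metric}, so it is an isometry. For symplectic $L$ these are the isometries of \cite{CST21,MS22,CGT24}. The canonical lifts of the identity form the group $\Heis_{2n+1}/\ell\Z$.

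\section{Symmetries of the boundary}\label{sec:boundary}

We now study $X=X_\ell$, which should be thought of as the boundary $\rho=0$ of $\bar N_\ell$.

\subsection{The quaternionic contact structure}

Equip $\calD=\ker\eta\cap\ker\beta$ with the metric $|\theta|^2+|\psi|^2$. By \eqref{eq:structure}, the differentials of $\eta/4$, $\Re\beta$ and $\Im\beta$ restrict on $\calD$ to the three K\"ahler forms of a quaternionic Hermitian structure. So $\calD$ is a quaternionic contact distribution \cite{Biq00}. Its tangent cone at every point is the quaternionic Heisenberg group $\G=\R^{4m}\times\R^3$, of homogeneous dimension $Q=4m+6$. We write $d_X$ for the Carnot--Carath\'eodory distance. In this section $\nabla$ is the horizontal gradient and integrals refer to Popp's measure.

By Lemma~\ref{lem:charts} and Heisenberg invariance, every $x\in X$ has a chart of fixed size in which the coframe $(\theta,\psi,\beta,\eta)$ and its inverse are uniformly bounded in $C^\infty$. A linear and a quadratic change of variables give coordinates $(a,b)\in\G$ centered at $x$ with the following properties \cite{Bel96}. Let $\calN=(|a|^4+16|b|^2)^{1/4}$, and let $\hat E_j$ be the standard left-invariant horizontal frame of $\G$. Then $\calD$ has an orthonormal frame $E_j$ such that, uniformly in $x$,
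\begin{equation}\label{eq:ballbox}
E_j=\hat E_j+O(\calN)\partial_a+O(\calN^2)\partial_b,\qquad C^{-1}\calN\leq d_X(x,\cdot)\leq C\calN.
\end{equation}

We use four known results.
\begin{enumerate}
\item[(R1)] A graded automorphism of $\G$ acts on $\R^{4m}$ as a similarity, of ratio $\lambda$ say, and on $\R^3$ by an element of $\lambda^2\,\mathrm{SO}(3)$ \cite{Pan89}.
\item[(R2)] A quasiconformal homeomorphism $f:X\to X'$ has almost everywhere a differential, which is a graded automorphism of $\G$ \cite{MM95}. By (R1), $f$ is $1$-quasiconformal in the sense of \cite{CCLO19}. By the equivalences proved there, $\lambda(x)=\lim_{y\to x}d_{X'}(fx,fy)/d_X(x,y)$ exists almost everywhere and the Jacobian of $f$ is $\lambda^Q$. Moreover, composition with $f$ or $f^{-1}$ preserves $\int|\nabla v|^{Q-2}\langle\nabla v,\nabla w\rangle$ for $v,w$ in the horizontal Sobolev space $W^{1,Q}$.
\item[(R3)] Distance-preserving homeomorphisms between equiregular sub-Riemannian manifolds are smooth \cite{CL16}.
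\item[(R4)] The smooth vector fields preserving $\calD$ form a finite-dimensional space, because the Tanaka prolongation of the Lie algebra of $\G$ is $\mathfrak{sp}(n,1)$ \cite{Tan70,Yam93}.
\end{enumerate}

\begin{lemma}\label{lem:smooth}
Let $f$ be a diffeomorphism between connected open subsets of $X_0$ and $X_0'$ such that $f_*\calD=\calD'$ and $f_*T=\mu T'$ for a constant $\mu>0$. Then $\mu=1$ and $f^*\eta'=\eta$. Moreover $p'\circ f=Lp+v$, where $L$ is a linear symplectic map that sends the line $\C e_0$ at $x$ to the line $\C e_0'$ at $f(x)$. If $f$ maps $X_0$ onto $X'_0$, it is a canonical lift.
\end{lemma}

\begin{proof}
We work locally. By (R1), $f^*\eta'=\mu\eta$ and $f^*\beta'=\mu e^{i\vartheta}\beta$ for a real function $\vartheta$, and $f$ multiplies the metric of $\calD$ by $\mu$. The form
\begin{equation}\label{eq:Theta}
\Theta=\beta\wedge(\d\beta)^m=m!\,\beta\wedge\theta^1\wedge\psi_1\wedge\dots\wedge\theta^m\wedge\psi_m
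\end{equation}
satisfies $\d\Theta=inA\wedge\Theta$ and $f^*\Theta'=\mu^ne^{in\vartheta}\Theta$. Thus $f$ preserves the complex span of $\beta,\theta^a,\psi_a$, and the real form $f^*A'-A-\d\vartheta$ lies in this span. Hence it vanishes, and $f^*\d A'=\d A$.

By \eqref{eq:ricci}, $f$ covers a local symplectomorphism $\bar f$ from $\bar M$ to $\bar M'$. It is holomorphic because the span above is preserved, so it is an isometry. The subbundle $\{\psi=0\}$ of $\calD$ is the orthogonal complement of the fiber directions, so it is preserved too. Comparing lengths on it gives $\mu=1$. Since $\d\vartheta=f^*A'-A$ comes from the base, we can absorb $\vartheta$ in the choice of $e_0$.

The form $\d\eta+2\d A$ is the pullback of $2\Omega$ from $\V$. As $f$ preserves it, $p'\circ f=P(p)$ for a local symplectomorphism $P$. The equation $f^*\beta'=\beta$ now says that $\d P_p\,e_0(z)=e_0'(\bar f(z))$. The vectors $e_0(z)$ and $\bar e_0(z)$ span $\V_\C$ as $z$ ranges over any open set. Therefore $\d P_p=L$ is constant. The pair $(L,v)$ is locally constant, hence constant. For a global diffeomorphism, applying the result also to $f^{-1}$ gives $L(M)=M'$.
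\end{proof}

\subsection{Infinitesimal description}

Call a vector field $\xi$ with $L^2_{\mathrm{loc}}$ coefficients a \emph{contact field} if $\mathcal L_\xi\eta$ and $\mathcal L_\xi\beta$ vanish on $\calD$ in the sense of distributions.

\begin{lemma}\label{lem:fields}
A contact field $\xi$ on $X_0$ with $\eta(\xi),\beta(\xi)\in L^\infty$ is a constant multiple of $T$.
\end{lemma}

\begin{proof}
Put $v_0=\eta(\xi)$, $v_1=\beta(\xi)$, $y^a=\theta^a(\xi)$ and $x_a=\psi_a(\xi)$. By \eqref{eq:structure}, the following equations hold on $\calD$:
$$\d v_0=-2i(x_a\bar\psi_a-\bar x_a\psi_a+y^a\bar\theta^a-\bar y^a\theta^a),\qquad \d v_1=iv_1A+x_a\theta^a-y^a\psi_a.$$
Evaluation on the directions in $\calD$ tangent to the fibers of $X_0\to\bar M$ expresses $x_a$ and $y^a$ as fiber derivatives of $v_0$ and $v_1$. In particular $(v_0,v_1)$ determines $\xi$. Evaluation on the other directions expresses all base derivatives of $(v_0,v_1)$ through $(v_0,v_1)$ and its fiber derivatives. By induction, a contact field whose fiber derivatives of all orders lie in $L^2_{\mathrm{loc}}$ is smooth. This applies to the convolution of $\xi$ with any test function on the Heisenberg group.

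Let $\mathfrak b$ be the space of smooth contact fields with bounded $(v_0,v_1)$. It is finite-dimensional by (R4). Since $\xi$ is a limit of its convolutions, $\xi\in\mathfrak b$. The Heisenberg group preserves the norm $\sup(|v_0|+|v_1|)$ on $\mathfrak b$. The closure of its image in $\mathrm{GL}(\mathfrak b)$ is therefore compact, connected and nilpotent, hence abelian. It follows that $[T,\xi]=0$.

Lemma~\ref{lem:smooth} now applies to the local flow of $\xi$. We obtain $\mathcal L_\xi\eta=0$ and $\d p(\xi)=Bp+v$ with constant $B$ and $v$. On each fiber $\d v_0=-2\Omega(Bp+v,\d p)$, so $v_0$ is a bounded polynomial there. Thus $B=0$ and $v=0$. By Lemma~\ref{lem:smooth} the flow then fixes $z$ as well. Hence $\xi=v_0T$, and $\d v_0=\mathcal L_\xi\eta=0$.
\end{proof}

\subsection{Global description}

The next proof uses fractional difference quotients in the central direction, in the spirit of \cite{Cap97}.

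\begin{proposition}\label{prop:bilip}
If $f:X_\ell\to X'_{\ell'}$ is a bi-Lipschitz homeomorphism, then $\ell=\ell'$ and $f$ is a canonical lift.
\end{proposition}

\begin{proof}
The map lifts to a bi-Lipschitz map of the universal coverings. Canonical lifts send $T$ to $\pm T'$, so it suffices to treat $\ell=\ell'=0$. The maps $g_s=f^{-1}\circ T'_s\circ f$ form a uniformly bi-Lipschitz flow. By \eqref{eq:ballbox},
\begin{equation}\label{eq:sqrt}
d_X(x,g_sx)\leq C\sqrt s\qquad(0\leq s\leq1).
\end{equation}
We show that this flow has a generator to which Lemma~\ref{lem:fields} applies.

\emph{Step 1: a local energy estimate.} Choose local coordinates $y=(y^j)$ with all $\nabla y^j$ nowhere zero, and put $w_s=y\circ g_s-y$. Let $\lambda$ be the conformal factor of $g_s$, let $\mathbf a(v)=|v|^{Q-2}v$, and let $F^j=-\Div\mathbf a(\nabla y^j)$. By (R2), in the weak sense,
$$-\Div\big(\mathbf a(\nabla y^j+\nabla w_s^j)-\mathbf a(\nabla y^j)\big)=\lambda^QF^j\circ g_s-F^j.$$
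The gradients $\nabla w_s$ are bounded, and $\lambda=|\nabla y^1+\nabla w_s^1|/(|\nabla y^1|\circ g_s)$. So the right-hand side is $O(|w_s|+|\nabla w_s|)$. For bounded $v,v'$ with $|v|$ bounded below, we have
$$\langle\mathbf a(v')-\mathbf a(v),v'-v\rangle\geq C^{-1}|v'-v|^2,\qquad|\mathbf a(v')-\mathbf a(v)|\leq C|v'-v|.$$
Test the equation with $\chi^2w_s^j$ for a cutoff $\chi$, and sum over $j$. This gives
\begin{equation}\label{eq:cacc}
\|\nabla w_s\|_{L^2(U)}\leq C\|w_s\|_{L^2(U')}\qquad\text{for }U\Subset U'.
\end{equation}

\emph{Step 2: the generator.} The Poincar\'e inequality \cite{Jer86} implies
$$|w(x)-w(x')|\leq Cd_X(x,x')\big(\mathcal M|\nabla w|(x)+\mathcal M|\nabla w|(x')\big),$$
where $\mathcal M$ is a local maximal operator \cite{HK00}. The flow property gives $w_{2s}-2w_s=w_s\circ g_s-w_s$. Using \eqref{eq:sqrt}, \eqref{eq:cacc} and the bounds on the Jacobian of $g_s$, we find for small $s$
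$$\|w_{2s}-2w_s\|_{L^2(U)}\leq C\sqrt s\,\|w_s\|_{L^2(U')}.$$
Restrict to $s=2^{-k}$ and start from the bound $w_s=O(s^{2/5})$. Summing the differences $w_s/s-w_{2s}/2s$ gives $w_s=O(s^{9/10})$ in $L^2_{\mathrm{loc}}$. A second application gives $w_{2s}-2w_s=O(s^{7/5})$. Hence $w_s/s$ converges in $L^2_{\mathrm{loc}}$, and $\nabla w_s/s$ converges weakly by \eqref{eq:cacc}. Also $|w_s|^2/s\to0$ in $L^2_{\mathrm{loc}}$. So the limit is a globally defined vector field $\xi$, and $(\chi\circ g_s-\chi)/s\to\xi\chi$ for every smooth function $\chi$.

Let $\alpha=\alpha_j\d y^j$ be a smooth form annihilating $\calD$, and let $E$ be a smooth section of $\calD$. Lipschitz maps preserve horizontal curves, so $\sum_j(\alpha_j\circ g_s)E(y^j+w_s^j)=0$ almost everywhere. Subtract $\alpha(E)=0$, divide by $s$ and pass to the limit. The result is $(\mathcal L_\xi\alpha)(E)=0$, so $\xi$ is a contact field.

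By \eqref{eq:sqrt}, the $b$-coordinates of $g_sx$ in the chart centered at $x$ are $O(s)$, uniformly in $x$. Up to an error $O(|w_s|^2)$, the numbers $\eta_x(w_s(x))$ and $\beta_x(w_s(x))$ are uniformly bounded combinations of these coordinates. Hence $\eta(\xi)$ and $\beta(\xi)$ are bounded on $X_0$. By Lemma~\ref{lem:fields}, $\xi=\mu T$ for a constant $\mu$.

\emph{Step 3: conclusion.} Let $\chi$ be a smooth function with $T\chi$ constant, and let $\sigma>0$ be a dyadic rational. For small dyadic $s$,
$$\chi\circ g_\sigma-\chi-\mu\sigma T\chi=\sum_{0\leq j<\sigma/s}(\chi\circ g_s-\chi-\mu sT\chi)\circ g_{js}.$$
The terms are uniformly $o(s)$ in $L^2_{\mathrm{loc}}$, so the left-hand side vanishes. Such functions separate points. Therefore $g_\sigma=T_{\mu\sigma}$ for all $\sigma$, and $\mu\neq0$.

As $s\to0$ we have $d_X(x,T_sx)=(c_0+o(1))|s|^{1/2}$. The constant $c_0$ is computed in $\G$, so it is the same at all points of $X_0$ and $X'_0$. The conformal factor of $f$ is thus $|\mu|^{-1/2}$ almost everywhere. An almost everywhere bound on the horizontal gradient of a Lipschitz function bounds its Lipschitz constant \cite{HK00}. Applying this to distance functions composed with $f^{\pm1}$ shows that $f$ multiplies all distances by $|\mu|^{-1/2}$. By (R3), $f$ is smooth.

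If $\mu<0$, we compose $f$ with a canonical lift of the equivalence $\Id:(\V',\Omega')\to(\V',-\Omega')$ from $M'$ to its conjugate. So we may assume $\mu>0$, and Lemma~\ref{lem:smooth} applies.
\end{proof}

\subsection{A capacity estimate}

To pass from quasiconformal to bi-Lipschitz maps we will use capacities, as Pansu did on Carnot groups \cite{Pan89}. Since $X$ has no dilations, we need the following substitute for the exact formula on $\G$. Let $\operatorname{cap}(x;r,R)$ be the infimum of $\int|\nabla v|^Q$ over the continuous functions $v\geq0$ in $W^{1,Q}$ that equal $1$ on $B(x,r)$ and have compact support in $B(x,R)$.

\begin{lemma}\label{lem:cap}
There are $r_0>0$ and a constant $\varpi>0$, the latter depending only on $m$, with the following property. For each $R\leq r_0$ there is $C_R$ such that, for all $x\in X$ and $r<e^{-C_R}$,
$$\varpi\big(\log\tfrac1r+C_R\big)^{1-Q}\leq\operatorname{cap}(x;r,R)\leq\varpi\big(\log\tfrac1r-C_R\big)^{1-Q}.$$
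\end{lemma}

\begin{proof}
On $\G\setminus\{0\}$ the function $\log\calN$ is $Q$-harmonic, and $|\hat\nabla\calN|=\sigma:=|a|/\calN$ \cite{CDG96}. Let $\varpi$ be the flux of $|\hat\nabla\log\calN|^{Q-2}\hat\nabla\log\calN$ through the level sets of $\calN$. Then
$$\int_{r<\calN<R}|\hat\nabla\log\calN|^Q=\varpi\log(R/r).$$
By \eqref{eq:ballbox}, replacing the gradient and the measure by those of $X$ changes the integrand by $O(\calN^{1-Q})$, which is integrable. Truncated affine functions of $\log\calN$ therefore give the upper bound.

For the lower bound put
$$U_0=|\hat\nabla\log\calN|^{Q-2}\sum_j(\hat E_j\log\calN)E_j,\qquad U_1=\calN^{1-Q}\sum_ja_jE_j.$$
By \eqref{eq:ballbox}, as distributions,
\begin{align*}
\Div U_0&=\varpi\delta_x+O(\calN^{1-Q}),\\
\Div(\calN U_0)&=\calN^{1-Q}\big(\sigma^Q+O(\calN)\big),\\
\Div U_1&=\calN^{1-Q}\big(4m-(Q-1)\sigma^4+O(\calN)\big).
\end{align*}
Choose first $\Lambda_1$ large, then $\Lambda_0$ large, and then $r_0$ small. The field $U=(1+\Lambda_0\calN)U_0+\Lambda_1U_1$ then satisfies $\Div U\geq\varpi\delta_x$ on $B(x,r_0)$. It also satisfies $|U|^{Q/(Q-1)}\leq|\hat\nabla\log\calN|^Q+C\calN^{1-Q}$. For admissible $v$, H\"older's inequality gives
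$$\varpi\leq-\int\langle\nabla v,U\rangle\leq\|\nabla v\|_Q\big(\varpi\log\tfrac1r+C\big)^{(Q-1)/Q},$$
which is the lower bound.
\end{proof}

\section{Coarse symmetries of undeformed c-map spaces}\label{sec:interior}

From now on we write $\rho=e^{-2t}$. Let $Y=X_0\times\R$ be the undeformed c-map space, with metric
$$g^0=\d t^2+|\theta|^2+e^{2t}(|\psi|^2+|\beta|^2)+\tfrac14e^{4t}\eta_0^2.$$
Let $\check Y=\bar M\times\V\times\R$ be its Riemannian quotient by the flow of $T$. Up to constant factors, their measures are $e^{(2n+2)t}\,\d t\,\d z\,\d p\,\d\phi$ and $e^{2nt}\,\d t\,\d z\,\d p$. The aim of this section is the following result.

\begin{proposition}\label{prop:interior}
A quasi-isometry of $Y$ or of $\check Y$ that is the identity on $\{t\geq0\}$ moves every point by at most a constant $C$.
\end{proposition}

The Heisenberg group and the dilations $(t,p,\phi)\mapsto(t-\tau,e^\tau p,e^{2\tau}\phi)$ act isometrically. We may therefore assume that a given point $x$ has coordinates $t=0$, $p=0$, $\phi=0$ and $z=z_0$. We use the objects $\gamma_0$, $u$ and $\Gamma$ attached to $z_0$ in Section~\ref{sec:geometry}. By Lemma~\ref{lem:charts}, $Y$ and $\check Y$ have bounded geometry.

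\subsection{Closed forms from the twistor space}

Put $\theta^0=\d t+\frac i2e^{2t}\eta_0$, $\hat\psi_0=e^t\beta$ and $\hat\psi_a=e^t\psi_a$. The parallel quaternionic structure of $Y$ is spanned by \cite{FS90}
$$\omega_1=\tfrac i2\big(\theta^I\wedge\bar\theta^I+\hat\psi_I\wedge\bar{\hat\psi}_I\big),\qquad\omega_2+i\omega_3=\theta^I\wedge\hat\psi_I.$$
To check the signs, note that with $\alpha_1=\frac12e^{2t}\eta_0-A$ these forms satisfy the $\mathfrak{sp}(1)$ curvature equations $2\omega_1=\d\alpha_1+2i\hat\psi_0\wedge\bar{\hat\psi}_0$ and $\omega_2+i\omega_3=\d\hat\psi_0+i\alpha_1\wedge\hat\psi_0$.

The decomposition $T^*Y\otimes\C=E\otimes H$ is described by orthogonal bases $\epsilon_I,\epsilon_I'$ of $E$ and $h_\pm$ of $H$ with
$$\epsilon_I\otimes h_+=\theta^I,\quad\epsilon'_I\otimes h_+=\hat\psi_I,\quad\epsilon_I\otimes h_-=\bar{\hat\psi}_I,\quad\epsilon'_I\otimes h_-=-\bar\theta^I.$$
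The parallel subbundle $\calA^k=\Lambda^kE\otimes S^kH$ of the $k$-forms is spanned by the spaces $\Lambda^k(E\otimes h)$, $h\in H$. It is preserved by the Hodge Laplacian $\Delta$. The forms in $\calA^{2n}$ are self-dual.

We use the twistor coordinates and Bessel integrals of \cite{NPV07}. With $r=e^{-t}$ and $\zeta\in\C^*$, put
$$\Xi=p+r(\zeta^{-1}e_0-\zeta\bar e_0)\in\V_\C,\qquad\alpha=\phi-\Omega(p,\Xi),\qquad D\zeta=\d\zeta/\zeta-iA.$$
From \eqref{eq:frame} we compute
\begin{align*}
\Omega(e_0,\d\Xi)&=\beta+ir\zeta(\d t-D\zeta),&\Omega(e_a,\d\Xi)&=\psi_a+ir\zeta\bar\theta^a,\\
\Omega(\bar e_0,\d\Xi)&=\bar\beta+ir\zeta^{-1}(\d t+D\zeta),&\Omega(\bar e_a,\d\Xi)&=\bar\psi_a+ir\zeta^{-1}\theta^a.
\end{align*}
Modulo these forms, $\d\alpha\equiv\eta_0+2ir^2D\zeta$. Hence, up to a nonzero constant factor,
$$\d\alpha\wedge\d^{2n}\Xi=r^{2n+2}\big(D\zeta-\tfrac i2e^{2t}\eta_0\big)\wedge\Upsilon_\zeta,\qquad
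\Upsilon_\zeta=\bigwedge_{I=0}^m(\hat\psi_I+i\zeta\bar\theta^I)\wedge(\bar{\hat\psi}_I+i\zeta^{-1}\theta^I).$$
The form $\Upsilon_\zeta$ spans $\Lambda^{2n}(E\otimes(h_+-i\zeta h_-))$, and $|\Upsilon_\zeta|\leq C(|\zeta|+|\zeta|^{-1})^n$.

For $\gamma\in\Gamma$, integrate the closed form $e^{i\Omega(\Xi,\gamma)}\d\alpha\wedge\d^{2n}\Xi$ along the rays $\zeta=-isZ_\gamma/|Z_\gamma|$, $s>0$. Up to a constant, the result is
\begin{equation}\label{eq:W}
W_\gamma=e^{i\Omega(p,\gamma)}r^{2n+2}\int_0^\infty e^{-r|Z_\gamma|(s+1/s)}\,\Upsilon_\zeta\,\frac{\d s}s.
\end{equation}
The integrand decays rapidly at both ends. So $W_\gamma$ is a closed, $T$-invariant section of $\calA^{2n}$, and
\begin{equation}\label{eq:Wbound}
|W_\gamma|\leq Cr^{n+2}|Z_\gamma|^{-n}e^{-r|Z_\gamma|}.
\end{equation}
Choose a bump function $\chi\geq0$ of fixed shape supported in $\Gamma$, and put $W=\int\chi(\gamma)W_\gamma\,\d\gamma$. Then $\iota_TW$ descends to a closed form on $\check Y$.

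We say that a family of functions or forms indexed by the base point $x$ is \emph{concentrated in $L^q$} if the $L^q$-norms are uniformly bounded and the norms outside $B(x,R)$ tend to zero, uniformly in $x$, as $R\to\infty$.

\begin{lemma}\label{lem:W}
On $\check Y$, the function $e^t|W|$ is concentrated in $L^2$ and its norm is bounded below. The form $\iota_TW$ is concentrated in $L^{q'}$ for every $q'\in(2,\infty)$.
\end{lemma}

\begin{proof}
In the Heisenberg invariant coframe, $W$ is a Fourier transform from $\gamma$ to $p$. Plancherel's theorem and \eqref{eq:Wbound} give
$$\|e^tW\|_2^2\leq C\int_\Gamma\int_{\bar M}\int_\R r^2|Z_\gamma|^{-2n}e^{-2r|Z_\gamma|}\,\d t\,\d z\,\d\gamma=C\int_\Gamma\int_{\bar M}|Z_\gamma|^{-2n-2}\,\d z\,\d\gamma.$$
Since $|T|=r^{-2}/2$, the Hausdorff--Young inequality and H\"older's inequality on $\Gamma$ give
$$\|\iota_TW\|_{q'}^{q'}\leq C\int_\Gamma\int_{\bar M}\int_\R r^{n(q'-2)}|Z_\gamma|^{-nq'}e^{-q'r|Z_\gamma|}\,\d t\,\d z\,\d\gamma=C\int_\Gamma\int_{\bar M}|Z_\gamma|^{-2n(q'-1)}\,\d z\,\d\gamma.$$
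Both exponents on the right are smaller than $-2n$. By Lemma~\ref{lem:volume}, the integrals are bounded and large values of $d(z,z_0)$ contribute uniformly little. The same integrands show that large values of $|t|$ contribute uniformly little. For bounded $t$ and $d(z,z_0)$, the coefficients of $\chi W_\gamma$ at $p=0$ are uniformly smooth in $\gamma$, so $W$ decays rapidly in $p$. This proves concentration.

The lower bound follows from Plancherel's theorem near $(z,t)=(z_0,0)$. Indeed, the $\zeta^n$-term of $\Upsilon_\zeta$ is orthogonal to the other terms and enters \eqref{eq:W} with a positive integral.
\end{proof}

\subsection{A spectral gap}

The forms $W$ are not localized in the variable $\phi$. To correct this we use the method of Donnelly and Xavier \cite{DX84}.

\begin{lemma}\label{lem:gap}
The $L^2$-spectrum of $\Delta$ on $\calA^{2n}$ is contained in $\{0\}\cup[\lambda_0,\infty)$ for some $\lambda_0>0$.
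\end{lemma}

\begin{proof}
Put $k=2n-1\geq3$. The operator $\d^*$ maps sections of $\calA^{2n}$ to sections of $\calA^k$ and commutes with $\Delta$. By self-duality, its $L^2$-kernel consists of harmonic forms. So it suffices to find a positive lower bound for $\Delta$ on $\calA^k$.

Let a symmetric endomorphism $P$ act on forms as a derivation, and let $\mathbf q_P$ be the compression of $\frac12\tr P-P$ to $\calA^k$. For any function $F$ we have $\mathcal L_{\nabla F}=\nabla_{\nabla F}+\Hess F$. With Cartan's formula this gives, for compactly supported sections $\nu$ of $\calA^k$,
$$\Big|\int\langle\mathbf q_{\Hess F}\,\nu,\nu\rangle\Big|\leq\sup|\d F|\;\|\nu\|_2\big(\|\d\nu\|_2+\|\d^*\nu\|_2\big).$$
It is therefore enough to show that $\mathbf q_{\Hess F}$ is uniformly positive for $F=t+\varepsilon u$ and small $\varepsilon>0$.

The endomorphism $P=\Hess t$ has eigenvalue $0$ on $\d t$ and $\theta^a$, eigenvalue $1$ on $\hat\psi_I$, and eigenvalue $2$ on $\eta_0$. Thus $\frac12\tr P=m+2$. On $\epsilon_a\otimes H$ it is the projection onto $h_-$, and on $\epsilon_a'\otimes H$ it is the projection onto $h_+$. On $\langle\epsilon_0,\epsilon_0'\rangle\otimes H$ it equals $1+P_0$, where $P_0$ interchanges $\epsilon_0\otimes h_+$ and $\epsilon_0'\otimes h_-$ and annihilates the other two basis vectors.

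The compression to $\calA^k$ of the derivation induced by $B_E\otimes B_H$ is $\frac1k$ times the tensor product of the derivations induced on $\Lambda^kE$ and $S^kH$. A monomial of $\calA^k$ is specified by the basis vector of $E$ that it omits and by a product $h_+^{k-j}h_-^j$. There are three cases.
\begin{itemize}
\item If $\epsilon_a$ is omitted, $\mathbf q_P$ acts by $j/k$.
\item If $\epsilon'_a$ is omitted, $\mathbf q_P$ acts by $(k-j)/k$.
\item On the span of the monomials omitting $\epsilon_0$ or $\epsilon_0'$, the operator $\mathbf q_P$ is the identity minus the compression of $P_0$. This compression has norm $\frac1k\max_j\sqrt{(k-j)(j+1)}\leq\frac{k+1}{2k}\leq\frac23$.
\end{itemize}
So $\mathbf q_P\geq0$. With respect to the complex structure of $\omega_1$, its kernel is spanned by the $(k,0)$-forms omitting one $\theta^a$ and by their conjugates.

The endomorphism $P'=\Hess u$, computed on $Y$, is bounded by Lemmas~\ref{lem:charts} and~\ref{lem:attractor}. It does not couple the types $(k,0)$ and $(0,k)$, since $k\geq2$. On forms of type $(k,0)$, the form $\mathbf q_{P'}$ is the Hermitian part of $P'$ evaluated on the omitted direction. By \eqref{eq:hess}, it equals $2$ on unit vectors in $\ker\mathbf q_P$. Hence $\mathbf q_P+\varepsilon\mathbf q_{P'}$ is uniformly positive for small $\varepsilon$.
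\end{proof}

\subsection{Localized cohomology classes}

For a form $\nu$ put $\nu^\sharp(y)=\sup_{B(y,1)}|\nu|$. Call a map \emph{admissible} if it is a Lipschitz self-quasi-isometry that is the identity on some set $\{t\geq t_1\}$. Such a map $\Phi$ sends $\{t\leq t_1\}$ into a set $\{t\leq t_2\}$. By bounded geometry, for every measurable set $S$,
\begin{equation}\label{eq:pullback}
\|\Phi^*\nu\|_{L^q(S)}\leq C\|\nu^\sharp\|_{L^q(S')},\qquad S'=\{y:d(y,\Phi(S))\leq1\}.
\end{equation}
Here $C$ depends on $\Phi$ only through its Lipschitz and quasi-isometry constants.

\begin{lemma}\label{lem:classes}
For each of the spaces $Y$ and $\check Y$ there are conjugate exponents $q,q'\in(1,\infty)$ and a constant $C$ with the following property. For every $\varepsilon>0$ there is $R$ such that every point $x$ admits smooth closed forms $\nu,\nu'$ of complementary degrees satisfying:
\begin{enumerate}
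\item[\normalfont(a)] The norms $\|\nu^\sharp\|_q$ and $\|\nu'\|_{q'}$ are at most $C$, and at most $\varepsilon$ outside $B(x,R)$.
\item[\normalfont(b)] $\int\Phi^*\nu\wedge\nu'=1$ for every admissible $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for $Y$]
Take $q=q'=2$. Multiply $W$ by a compactly supported function on $\check Y$ that equals $1$ on a large ball about $x$ and has gradient at most $1$. Then multiply by a fixed bump function of $\phi/\Lambda$, with $\Lambda$ large, and normalize. By Lemma~\ref{lem:W} we obtain a section $\nu_0$ of $\calA^{2n}$ of unit norm, with $\|\d\nu_0\|_2=\|\d^*\nu_0\|_2$ as small as we wish. It is supported in a ball about $x$ whose radius does not depend on $x$.

By Lemma~\ref{lem:gap}, $\nu_0$ is close in $L^2$ to a harmonic form $\nu$ of unit norm. This form is closed and coclosed, since $Y$ is complete. Put $\nu'=*\bar\nu$. Elliptic estimates give (a).

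For (b), put $\nu_s=T_s^*\nu$. Then $\nu-\nu_s=\d a_s$ with $a_s=-\int_0^s\iota_T\nu_\sigma\,\d\sigma$. The length of $T$ is bounded on $\{t\leq t_2+2\}$, so $\Phi^*a_s-a_s$ lies in $L^2$ by \eqref{eq:pullback}. Its differential also lies in $L^2$. Stokes' theorem on the complete manifold $Y$ gives
$$\int(\Phi^*\nu-\nu)\wedge\nu'=\int(\Phi^*\nu_s-\nu_s)\wedge\nu'.$$
The flow $T_s$ is proper. Hence $\Phi^*\nu_s-\nu_s$, which is bounded in $L^2$, tends to zero on compact sets as $s\to\infty$. So both sides vanish.
\end{proof}

\begin{proof}[Proof for $\check Y$]
We take for $\nu'$ a multiple of $\iota_TW$ and construct $\nu$ in three steps.

\emph{Step 1: a holomorphic function.} Let $\mathcal O$ be the space of holomorphic functions in $L^2(\bar M,e^{-nu}\d z)$, with inner product $(\cdot,\cdot)$. Let $\varphi\geq0$ be a fixed small bump function in the chart at $z_0$. We claim that there is $F\in\mathcal O$ with
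\begin{equation}\label{eq:bergman}
(F,G)=(\varphi,G)\quad\text{for all }G\in\mathcal O,\qquad\int|F|^2e^{-(n-\delta)u}\,\d z\leq C,
\end{equation}
for a uniform $\delta>0$. The argument is that of Berndtsson and Charpentier \cite{BC00}.

Let $F_j$ be the Bergman projection of $\varphi$ on the Stein domain $\{u<j\}$ for the weight $e^{-nu}$, and let $v=\varphi-F_j$. Then $ve^{\delta u}$ is orthogonal to the holomorphic functions for the weight $e^{-(n+\delta)u}$. By \eqref{eq:ricci}, the curvature of this weight plus the Ricci form is at least $\delta\,i\partial\bar\partial u$. The H\"ormander--Demailly estimate \cite{Dem82} therefore gives
$$\int_{u<j}|v|^2e^{-(n-\delta)u}\,\d z\leq\frac C\delta\int_{u<j}|\bar\partial\varphi+\delta v\,\bar\partial u|^2e^{-(n-\delta)u}\,\d z.$$
Since $|\d u|\leq C$, the term containing $v$ on the right can be absorbed when $\delta$ is small. A weak limit of the $F_j$ satisfies \eqref{eq:bergman}.

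\emph{Step 2: the form $\nu$.} Let $V=e_0/Z_{\gamma_0}$ and
$$\Theta_V=\Omega(V,\d p)\wedge\big(\d\,\Omega(V,\d p)\big)^m=Z_{\gamma_0}^{-n}\Theta,$$
with $\Theta$ as in \eqref{eq:Theta}. The form $F\Theta_V$ is closed, because it is holomorphic and of top degree in $z$ and its coefficients do not depend on $p$. Its length is a constant times $e^{-nt}F_0$, where $F_0=|F|e^{-nu/2}$.

Let $b\geq0$ be a fixed small bump function at the origin of $(\V,|\cdot|_{z_0})$. Let $\chi_1:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\kappa$ as in \eqref{eq:hodge}, put
$$a=\chi_1(t-\kappa u)\,b(p)\,F\,\Theta_V,\qquad\nu=\d a.$$
By \eqref{eq:hodge}, $\nu^\sharp$ is supported in $\{t\geq\kappa u-C,\ |p|_{z_0}\leq C\}$, and there $\nu^\sharp\leq CF_0^\sharp e^{\kappa u-(n+1)t}$. Cauchy's estimates and \eqref{eq:bergman} give $\int(F_0^\sharp)^2e^{\delta u}\,\d z\leq C$. For $\frac{2n}{n+1}<q<2$, integration in $p$ and $t$ followed by H\"older's inequality yields
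$$\|\nu^\sharp\|_q^q\leq C\int(F_0^\sharp)^qe^{n(2-q)\kappa u}\,\d z\leq C\Big(\int e^{(2n\kappa-\delta q/(2-q))u}\,\d z\Big)^{1-q/2}.$$
The volume of balls in $\bar M$ grows at most exponentially, and $u$ grows at least linearly. So for a fixed $q$ close to $2$ the last integral is bounded and has uniformly small tails. Together with the exponential decay in $t$, this shows that $\nu^\sharp$ is concentrated in $L^q$.

\emph{Step 3: the pairing.} The support of $a$ meets each set $\{t\leq\tau\}$ in a compact set. For admissible $\Phi$, the form $\Phi^*a-a$ therefore has compact support, and
$$\int\Phi^*\nu\wedge\iota_TW=\int\nu\wedge\iota_TW=\lim_{\tau\to\infty}\int_{t=\tau}a\wedge\iota_TW.$$
Only the component of $\iota_TW_\gamma$ along $\bar\Theta$ contributes. It comes from the $\zeta^n$-term of $\Upsilon_\zeta$. By \eqref{eq:W}, after the substitution $\sigma=r|Z_\gamma|s$, it is a nonzero constant times
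$$e^{i\Omega(p,\gamma)}\,\bar Z_\gamma^{-n}\,\bar\Theta\int_0^\infty\sigma^{n-1}e^{-\sigma-r^2|Z_\gamma|^2/\sigma}\,\d\sigma.$$
The last integral increases to $(n-1)!$ as $r\to0$.

We have $Z_\gamma^{-n}\Theta=G_\gamma\Theta_V$, where $G_\gamma=\Omega(V,\gamma)^{-n}$ is holomorphic. Lemma~\ref{lem:volume} says that $\int_\Gamma(G_\gamma,G_\gamma)\,\d\gamma\leq C$. By dominated convergence and \eqref{eq:bergman}, the limit above is a nonzero constant times
$$\int_\Gamma\int_\V\chi(\gamma)\,b(p)\,e^{i\Omega(p,\gamma)}\,(\varphi,G_\gamma)\,\d p\,\d\gamma.$$
If the fixed supports of $\chi$, $b$ and $\varphi$ are small enough, then $\Re(e^{i\Omega(p,\gamma)}\bar G_\gamma)\geq\frac12$ on them. So the pairing is bounded away from zero, uniformly in $x$. Dividing $\iota_TW$ by it gives $\nu'$, which satisfies (a) by Lemma~\ref{lem:W}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
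Every ball of radius $R$ can be contracted by a homotopy whose Lipschitz constant depends only on $R$. To see this, scale $(t,p,\phi)$ to zero, use the flow of $-\nabla u$ for a bounded time to move $z$ into the chart at $z_0$, and contract that chart radially. Lemma~\ref{lem:attractor} makes all these steps uniform.

By bounded geometry, the space has a triangulation by uniformly bi-Lipschitz simplices \cite{Att94}. Keep the given map on the vertices and on the simplices contained in $\{t\geq0\}$, and extend it over the remaining simplices by induction on the dimension. This produces an admissible map $\Phi$ at bounded distance from the given one, with controlled constants.

Let $R$, $\nu$ and $\nu'$ be as in Lemma~\ref{lem:classes}, and put $B=B(x,R)$. If $d(x,\Phi x)$ exceeds a constant depending only on $R$ and the constants of $\Phi$, then $d(\Phi(B),B)>1$. In that case \eqref{eq:pullback} gives
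$$1=\Big|\int\Phi^*\nu\wedge\nu'\Big|\leq\|\Phi^*\nu\|_{L^q(B)}\|\nu'\|_{q'}+\|\Phi^*\nu\|_q\|\nu'\|_{L^{q'}(B^c)}\leq C\varepsilon.$$
Since $C$ does not depend on $\varepsilon$, this is impossible for a suitable fixed $\varepsilon$.
\end{proof}

\section{Coarse symmetries under the one-loop deformation}\label{sec:coarse}

We return to the deformed space $\bar N=\bar N_\ell$, whose points we write as $(x,t)\in X\times\R$. Put $\bar N^+=\{t\geq0\}$ and $\bar N^-=\{t\leq0\}$.

\subsection{The boundary map}

By \eqref{eq:metric}, the metric $g^1$ is uniformly equivalent to
$$\begin{cases}\d t^2+e^{2t}(|\theta|^2+|\psi|^2)+e^{4t}(|\beta|^2+\eta^2)&\text{on }\bar N^+,\\
\d t^2+|\theta|^2+e^{2t}(|\psi|^2+|\beta|^2)+e^{4t}\eta^2&\text{on }\bar N^-.\end{cases}$$
In this subsection we measure distances with this simpler metric.

By \eqref{eq:ballbox}, a path of length at most $1$ starting at height $t\geq0$ changes the $X$-coordinate by at most $Ce^{-t}$ in the distance $d_X$. Consider a path of length $l$ in $\bar N^+$ from $(x,t)$ to $(y,s)$. At arclength $\sigma$ its height is at least $\max(t-\sigma,s-l+\sigma)$. Summation over unit pieces gives
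\begin{equation}\label{eq:path}
d_X(x,y)\leq Ce^{-(t+s-l)/2}.
\end{equation}
It follows that for $t,s\geq0$ and $d_X(x,y)\leq1$,
\begin{equation}\label{eq:distance}
d\big((x,t),(y,s)\big)=t+s-2\tau+O(1),\qquad\tau=\min\big(t,s,-\log d_X(x,y)\big).
\end{equation}
For the upper bound, descend to height $\tau$, follow a curve tangent to $\calD$, and ascend. The lower bound is clear for paths that reach height $\tau$. For the other paths it follows from \eqref{eq:path} and $l\geq|t-s|$.

Let $U\subset X$ have diameter at most $1$. On $U\times[0,\infty)$, the function $\tau$ agrees up to $O(1)$ with the Gromov product based at a point of height $0$. It satisfies the ultrametric inequality up to $\log2$. So these subsets are uniformly Gromov hyperbolic. They embed isometrically in uniformly hyperbolic geodesic spaces \cite{BS00}, where the Morse lemma applies.

\begin{proposition}\label{prop:boundary}
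For every quasi-isometry $\Phi:\bar N\to\bar N'$ there is a bi-Lipschitz homeomorphism $f:X\to X'$ such that $d\big(\Phi(x,t),(f(x),t)\big)\leq C$ for all $(x,t)\in\bar N^+$.
\end{proposition}

\begin{proof}
\emph{Step 1: the two halves are preserved.} Every $(x,t_0)\in\bar N^-$ is the corner of an isometrically embedded Euclidean quadrant. Indeed, lift a minimizing ray of $\bar M$ to a curve starting at $x$ along which $\d p$ and $\eta$ vanish, and take its product with $(-\infty,t_0]$. This embedding is isometric because the projection $\bar N\to\bar M\times\R$ is $1$-Lipschitz.

By \eqref{eq:path}, the ball of radius $t-C$ about a point of large height $t$ lies in one of the hyperbolic subsets above. A uniformly hyperbolic space contains no uniformly quasi-isometric image of a large Euclidean square. Hence $\Phi(\bar N^-)\subset\{t\leq C\}$, and the same holds for a quasi-inverse $\Psi$.

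Write $\Phi(x,t)=(y(x,t),s(x,t))$ for $t\geq0$. On $\bar N^+$ the height is the distance to $\bar N^-$. Therefore
$$C^{-1}t-C\leq s(x,t)\leq Ct+C.$$

\emph{Step 2: a quasiconformal map.} By \eqref{eq:path}, $y(x,t)$ converges as $t\to\infty$ to a point $f(x)$, at a uniform exponential rate. Beyond a fixed height, the quasi-geodesic $\Phi(x,\cdot)$ thus lies in $B(f(x),\frac12)\times[0,\infty)$. By \eqref{eq:distance}, it has the same endpoint at infinity as the vertical ray over $f(x)$. The Morse lemma gives
\begin{equation}\label{eq:morse}
d\big(\Phi(x,t),(f(x),s(x,t))\big)\leq C\qquad(t\geq0).
\end{equation}
In particular $s(x,\cdot)$ is a coarsely increasing quasi-isometric embedding, with uniform constants.

Let $f'$ and $s'$ be the corresponding objects for $\Psi$. Distinct vertical rays diverge by \eqref{eq:path}. Hence $f'=f^{-1}$, and $s'(f(x),s(x,t))=t+O(1)$ for large $t$. If $d_X(x,y)\leq e^{-t}$, then $(x,t)$ and $(y,t)$ are at distance at most $1$. So \eqref{eq:morse} and \eqref{eq:path} give the second inclusion in
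\begin{equation}\label{eq:balls}
B\big(f(x),C^{-1}e^{-s(x,t)}\big)\subset f\big(B(x,e^{-t})\big)\subset B\big(f(x),Ce^{-s(x,t)}\big)\qquad(t\geq C).
\end{equation}
The first inclusion follows from the second one for $\Psi$, applied at height $s(x,t)+C_1$ with $C_1$ large. Thus $f$ is a uniformly continuous quasiconformal homeomorphism. In particular $m=m'$.

\emph{Step 3: heights are preserved.} Choose $R\leq r_0$ such that $f(B(x,R))\subset B(f(x),r_0)$ for all $x$. By (R2) and \eqref{eq:balls},
$$\operatorname{cap}\big(f(x);C^{-1}e^{-s(x,t)},r_0\big)\leq\operatorname{cap}\big(x;e^{-t},R\big).$$
Lemma~\ref{lem:cap} now gives $s(x,t)\geq t-C$. The same argument for $\Psi$ gives the opposite inequality, so $s(x,t)=t+O(1)$. By \eqref{eq:balls}, $f$ and $f^{-1}$ are uniformly Lipschitz at small scales. Since $X$ and $X'$ are length spaces, they are Lipschitz. The claim follows from \eqref{eq:morse}.
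\end{proof}

\subsection{The group of quasi-isometries}

In the statements below we restore the parameter $c$. Canonical lifts are understood after rescaling to $c=1$.

\begin{theorem}\label{thm:main}
Let $\bar M$ and $\bar M'$ be complete simply connected PSK manifolds of positive dimension, let $c,c'>0$, and let $\ell,\ell'\geq0$.
\begin{enumerate}
\item[\normalfont(a)] Every quasi-isometry $(\bar N_\ell,g^c)\to(\bar N'_{\ell'},g^{c'})$ is at bounded distance from a unique isometry. The bound depends only on the two spaces and the quasi-isometry constant. Every isometry is a canonical lift \eqref{eq:lift}.
\item[\normalfont(b)] The two spaces are quasi-isometric if and only if $\ell/c=\ell'/c'$ and $M$ is equivalent to $M'$.
\item[\normalfont(c)] The natural map $\Isom(\bar N_\ell,g^c)\to\QI(\bar N_\ell,g^c)$ is an isomorphism, and there is an exact sequence
$$1\longrightarrow\Heis_{2n+1}/\ell\Z\longrightarrow\QI(\bar N_\ell,g^c)\longrightarrow G(M)\longrightarrow1.$$
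\end{enumerate}
\end{theorem}

\begin{proof}
Rescale so that $c=c'=1$, and let $\Phi$ be a quasi-isometry. By Propositions~\ref{prop:boundary} and~\ref{prop:bilip}, $\ell=\ell'$ and $\Phi$ is at bounded distance from a canonical lift on $\bar N^+$. We compose with the inverse of this lift and make a bounded modification. We may then assume that $\Phi$ and a quasi-inverse are self-maps of $\bar N$ equal to the identity on $\bar N^+$. Both send $\bar N^-$ into $\{t\leq C\}$.

Since $|\d K|$ is bounded, the metrics $g^1$ and $g^0$ are uniformly equivalent on every set $\{t\leq C\}$. For a map of length spaces, the upper distance bound of a quasi-isometry can be checked on pairs of points at distance at most $1$. So if $\ell=0$, then $\Phi$ is also a quasi-isometry of $Y$. If $\ell>0$, the orbits of $T$ in $\{t\leq C\}$ are circles of bounded length. Then $\Phi$ induces in the same way a quasi-isometry of $\check Y$ that is the identity on $\{t\geq0\}$. In both cases Proposition~\ref{prop:interior} shows that $\Phi$ moves every point of $\bar N$ by a bounded amount. Thus every quasi-isometry is at bounded distance from a canonical lift.

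To complete (a), we show that an isometry $\Phi$ at finite distance from the identity is the identity. All its powers have trivial boundary map. By Proposition~\ref{prop:boundary}, they move the points of $\bar N^+$ by at most a common constant. Dilating the coordinates in \eqref{eq:ballbox} shows that, as $t\to\infty$, the pointed manifolds $(\bar N,g^1,(x,t))$ converge smoothly to $\R\times\G$ with the metric
$$2\,\d t^2+e^{2t}(|\theta|^2+|\psi|^2)+2e^{4t}\big(|\beta|^2+\tfrac1{16}\eta^2\big).$$
Here the forms are the left-invariant ones of $\G$. This limit is $\HH^n$, which has no nontrivial isometry of bounded displacement.

Hence, given $\varepsilon>0$, for large $t$ all powers of $\Phi$ move each point of the unit ball about $(x,t)$ by less than $\varepsilon$. The closure of the group generated by $\Phi$ is then compact, and it fixes the center of mass of the orbit of $(x,t)$. Its linear isotropy group lies within $O(\varepsilon)$ of the identity in $\mathrm O(4n)$, so it is trivial for small $\varepsilon$. Therefore $\Phi=\Id$.

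Statements (b) and (c) follow, because every equivalence has canonical lifts and the lifts of the identity form $\Heis_{2n+1}/\ell\Z$.
\end{proof}

The first consequence is a large-scale counterpart of the inhomogeneity theorem of \cite{CGS23}.

\begin{corollary}
No space $(\bar N_\ell,g^c)$ as in Theorem~\ref{thm:main} is quasi-isometric to a homogeneous Riemannian manifold or to a finitely generated group.
\end{corollary}

\begin{proof}
Otherwise, quasi-isometries with a common constant would move a given point to within a bounded distance of every point. By Theorem~\ref{thm:main}, such maps change $t$ by a bounded amount.
\end{proof}

We finally specialize to q-map spaces. Let $\calH\subset\R^m$ be a connected complete projective special real manifold with cubic polynomial $h$. It is a connected component of $\{h=1\}$, and $U=\R_{>0}\cdot\calH$ is a convex component of $\{h>0\}$ \cite{CNS16}. The associated PSK manifold $\bar M=\R^m+iU$ is complete \cite{CHM12}. For the standard symplectic form on $\R^{2n}$, its cone is spanned by
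$$V(z)=\big(1,z,h(z),-\partial h(z)\big),\qquad -i\Omega(V,\bar V)=8h(\Im z).$$

\begin{corollary}\label{cor:qmap}
Let $(\bar N_\ell,g^c)$ and $(\bar N'_{\ell'},g^{c'})$, with $c,c'>0$, be the deformed q-map spaces of connected complete projective special real manifolds $\calH$ and $\calH'$. They are quasi-isometric if and only if $\ell/c=\ell'/c'$ and a linear isomorphism maps $\calH$ onto $\calH'$.
\end{corollary}

\begin{proof}
A linear isomorphism from $\calH$ to $\calH'$ induces an equivalence of the cones. By Theorem~\ref{thm:main}, it remains to prove the converse. The linear map with $V(z)\mapsto V(-z)$ is an antisymplectic element of $G(M)$. So we may start from a symplectic equivalence $L$.

Write $LV(z)=\lambda(z)V'(f(z))$. Then $\lambda$ is a nonzero real polynomial, $f$ is a birational map with real coefficients, and $h(\Im z)=|\lambda(z)|^2h'(\Im f(z))$. Choose a real point $b$ with $\lambda(b)\neq0$ at which $\d f_b$ is invertible. Put $z=b+i\varepsilon y$ with $y\in U$ and let $\varepsilon\to0$. We find that $\d f_b(y)$ lies in the closure of $U'$ and that $h(y)=\lambda(b)^2h'(\d f_b(y))$. Hence $\d f_b(y)\in U'$, and $|\lambda(b)|^{2/3}\d f_b$ maps the component $\calH$ of $\{h=1\}$ onto the component $\calH'$ of $\{h'=1\}$.
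\end{proof}

\begin{remark}
The assumption $\dim\bar M>0$, which holds for every q-map space, is necessary. If $\bar M$ is a point, the metric on $\bar N^+$ is equivalent to $\d t^2+e^{4t}g_X$ for a Riemannian metric $g_X$ on $\Heis_3/\ell\Z$. Every compactly supported isotopy of $X$ then defines a quasi-isometry whose boundary map is the endpoint of the isotopy. The isometry group, in contrast, is finite-dimensional.

For $c=0$ the boundary $X$ is absent. Quasi-isometric rigidity of the symmetric undeformed spaces follows from \cite{KL97}. For general undeformed spaces we have proved only Proposition~\ref{prop:interior}.
\end{remark}

\begin{thebibliography}{ACDM15}

\bibitem[ACD02]{ACD02} D.~V. Alekseevsky, V.~Cort\'es, and C.~Devchand, \emph{Special complex manifolds}, J. Geom. Phys. \textbf{42} (2002), 85--105.

\bibitem[ACDM15]{ACDM15} D.~V. Alekseevsky, V.~Cort\'es, M.~Dyckmanns, and T.~Mohaupt, \emph{Quaternionic K\"ahler metrics associated with special K\"ahler manifolds}, J. Geom. Phys. \textbf{92} (2015), 271--287.

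\bibitem[Att94]{Att94} O.~Attie, \emph{Quasi-isometry classification of some manifolds of bounded geometry}, Math. Z. \textbf{216} (1994), 501--527.

\bibitem[BC00]{BC00} B.~Berndtsson and P.~Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem[Bel96]{Bel96} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, Progr. Math., vol.~144, Birkh\"auser, 1996, pp.~1--78.

\bibitem[Biq00]{Biq00} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem[BS00]{BS00} M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem[Cap97]{Cap97} L.~Capogna, \emph{Regularity of quasi-linear equations in the Heisenberg group}, Comm. Pure Appl. Math. \textbf{50} (1997), 867--889.

\bibitem[CCLO19]{CCLO19} L.~Capogna, G.~Citti, E.~Le~Donne, and A.~Ottazzi, \emph{Conformality and $Q$-harmonicity in sub-Riemannian manifolds}, J. Math. Pures Appl. \textbf{122} (2019), 67--124.

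\bibitem[CDG96]{CDG96} L.~Capogna, D.~Danielli, and N.~Garofalo, \emph{Capacitary estimates and the local behavior of solutions of nonlinear subelliptic equations}, Amer. J. Math. \textbf{118} (1996), 1153--1196.

\bibitem[CDJL21]{CDJL21} V.~Cort\'es, M.~Dyckmanns, M.~J\"ungling, and D.~Lindemann, \emph{A class of cubic hypersurfaces and quaternionic K\"ahler manifolds of co-homogeneity one}, Asian J. Math. \textbf{25} (2021), 1--30.

\bibitem[CDS17]{CDS17} V.~Cort\'es, M.~Dyckmanns, and S.~Suhr, \emph{Completeness of projective special K\"ahler and quaternionic K\"ahler manifolds}, Springer INdAM Ser., vol.~23, 2017, pp.~81--106.

\bibitem[CGS23]{CGS23} V.~Cort\'es, A.~Gil-Garc\'ia, and A.~Saha, \emph{A class of locally inhomogeneous complete quaternionic K\"ahler manifolds}, Commun. Math. Phys. \textbf{403} (2023), 1611--1626.

\bibitem[CGT24]{CGT24} V.~Cort\'es, A.~Gil-Garc\'ia, and D.~Thung, \emph{Symmetries of one-loop deformed q-map spaces}, arXiv:2402.16178, 2024.

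\bibitem[CHM12]{CHM12} V.~Cort\'es, X.~Han, and T.~Mohaupt, \emph{Completeness in supergravity constructions}, Commun. Math. Phys. \textbf{311} (2012), 191--213.

\bibitem[CL16]{CL16} L.~Capogna and E.~Le~Donne, \emph{Smoothness of subRiemannian isometries}, Amer. J. Math. \textbf{138} (2016), 1439--1454.

\bibitem[CNS16]{CNS16} V.~Cort\'es, M.~Nardmann, and S.~Suhr, \emph{Completeness of hyperbolic centroaffine hypersurfaces}, Comm. Anal. Geom. \textbf{24} (2016), 59--92.

\bibitem[CRT21]{CRT21} V.~Cort\'es, M.~R\"oser, and D.~Thung, \emph{Complete quaternionic K\"ahler manifolds with finite volume ends}, arXiv:2105.00727, 2021.

\bibitem[CST21]{CST21} V.~Cort\'es, A.~Saha, and D.~Thung, \emph{Symmetries of quaternionic K\"ahler manifolds with $S^1$-symmetry}, Trans. London Math. Soc. \textbf{8} (2021), 95--119.

\bibitem[CY75]{CY75} S.~Y. Cheng and S.~T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

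\bibitem[DD04]{DD04} F.~Denef and M.~R. Douglas, \emph{Distributions of flux vacua}, J. High Energy Phys. \textbf{2004}, no.~5, 072.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[dWVP92]{dWVP92} B.~de~Wit and A.~Van~Proeyen, \emph{Special geometry, cubic polynomials and homogeneous quaternionic spaces}, Commun. Math. Phys. \textbf{149} (1992), 307--333.

\bibitem[DX84]{DX84} H.~Donnelly and F.~Xavier, \emph{On the differential form spectrum of negatively curved Riemannian manifolds}, Amer. J. Math. \textbf{106} (1984), 169--185.

\bibitem[FGK97]{FGK97} S.~Ferrara, G.~W. Gibbons, and R.~Kallosh, \emph{Black holes and critical points in moduli space}, Nucl. Phys. B \textbf{500} (1997), 75--93.

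\bibitem[FS90]{FS90} S.~Ferrara and S.~Sabharwal, \emph{Quaternionic manifolds for type II superstring vacua of Calabi-Yau spaces}, Nucl. Phys. B \textbf{332} (1990), 317--332.

\bibitem[HK00]{HK00} P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem[Jer86]{Jer86} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem[KL97]{KL97} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem[Lu01]{Lu01} Z.~Lu, \emph{On the Hodge metric of the universal deformation space of Calabi-Yau threefolds}, J. Geom. Anal. \textbf{11} (2001), 103--118.

\bibitem[MM95]{MM95} G.~A. Margulis and G.~D. Mostow, \emph{The differential of a quasi-conformal mapping of a Carnot-Carath\'eodory space}, Geom. Funct. Anal. \textbf{5} (1995), 402--433.

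\bibitem[MS22]{MS22} M.~Mantegazza and A.~Saha, \emph{The c-map as a functor on certain variations of Hodge structure}, Geom. Dedicata \textbf{216} (2022), 32.

\bibitem[NPV07]{NPV07} A.~Neitzke, B.~Pioline, and S.~Vandoren, \emph{Twistors and black holes}, J. High Energy Phys. \textbf{2007}, no.~4, 038.

\bibitem[Pan89]{Pan89} P.~Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. \textbf{129} (1989), 1--60.

\bibitem[RSV06]{RSV06} D.~Robles~Llana, F.~Saueressig, and S.~Vandoren, \emph{String loop corrected hypermultiplet moduli spaces}, J. High Energy Phys. \textbf{2006}, no.~3, 081.

\bibitem[Tan70]{Tan70} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\bibitem[Yam93]{Yam93} K.~Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.

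\end{thebibliography}

\end{document}
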